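\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{numberedRemark}[lemma]{Remark}

\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}

\begin{document}
\title{Countable ordinals with $R^{cl}(\alpha,3)=\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the countable topological partition ordinals, leaving undecided one explicit family above $\varepsilon_0$. In particular, $\omega^{\omega^{\omega^\omega}}$ and all countable epsilon numbers satisfy $R^{cl}(\alpha,3)=\alpha$, whereas $R^{cl}(\omega^{\omega^\omega},3)=\omega^{\omega^{\omega\cdot2}}$.
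\end{abstract}

\maketitle

\section{introduction}
A \emph{closed copy} of an ordinal $\alpha$ is a set of ordinals of order type $\alpha$ which is closed in its supremum. The relation $\sigma\to_{cl}(\alpha,3)^2$ asserts that each triangle-free graph on $\sigma$ has an independent closed copy of $\alpha$, and $R^{cl}(\alpha,3)$ is the least $\sigma$ for which it holds. Asking instead for an independent set homeomorphic to $\alpha$ gives the relation $\to_{top}$. An ordinal with $\alpha\to_{top}(\alpha,3)^2$ is a \emph{topological partition ordinal}. Throughout, put
\[
\Omega_\nu=\omega^{\omega^{\omega^\nu}}.
\]

Caicedo and Hilton \cite[Question 11.2]{CH} asked whether there is a countable topological partition ordinal above $\omega$. They noted that it would have the form $\omega^{\omega^\beta}$, for which the two relations agree, and they proved $R^{cl}(\omega^{\omega^\beta},3)\le\omega^{\omega^{\beta\cdot2}}$. Duman, G\"on\"ul, Kaya, Saxena and Tamer \cite{DGKST} left the question open, but narrowed the candidates to $\omega^\omega$, $\omega^{\omega^2}$ and those $\Omega_\nu$ for which $\nu$ is a sum of at most three powers of $\omega$. To our knowledge, the largest countable $\alpha$ for which the value of $R^{cl}(\alpha,3)$ has been published is $\omega^2$, where Mermelstein \cite{Mer20} obtained $\omega^6$.

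Call $\nu$ \emph{exceptional} if $\nu=\varepsilon+\omega^\xi$, where $\varepsilon$ is an epsilon number and $1\le\xi\le\varepsilon$. We do not settle the case of $\Omega_\nu$ for exceptional $\nu$. Among all other infinite countable ordinals, and so among all those below $\Omega_{\varepsilon_0+\omega}$, we show in Theorem \ref{main} that the topological partition ordinals are exactly
\[
\omega,\qquad\omega^\omega,\qquad\text{and}\qquad\omega^{\omega^{\omega^{\omega^\mu}}}\quad(1\le\mu<\omega_1).
\]
For every $\Omega_\nu$ outside this list, with $\nu$ not exceptional, we show that the bound of Caicedo and Hilton is the exact value. By contrast, Schipperus \cite{Sch} proved the classical relation $\alpha\to(\alpha,3)^2$ for every countable $\alpha=\Omega_\nu$.

For the upper bound, we find two kinds of configuration inside a supposed counterexample. From them we assemble two large sets in such a way that any edge between the sets lies in a triangle. Inserting a third vertex into the construction of an edge is an idea of Schipperus. The difficulty here is that limit points are vertices as well, so the construction of a vertex may stop at any level.

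The lower bound comes from three graphs defined by the interlacing of finite sets. The first is Specker's graph \cite{Spe} in a new setting, and the third is modelled on the graphs of Darby \cite{Dar} and Schipperus \cite{Sch}. The second, which handles $\omega^{\omega^\omega}$, depends on comparing the steps leading to a vertex with the last steps taken before it.

The classical problem of determining the countable partition ordinals, due to Erd\H os, is surveyed in \cite{HL}. The topological theory for countable spaces goes back to Baumgartner \cite{Bau}, who also used the oscillation of finite sets to colour such spaces. For closed Ramsey numbers of small ordinals see \cite{CH,Mer19,Mer20,KS,DGKST}.

\section{preliminaries}
All ordinals are countable, and sets of ordinals carry the subspace topology. Let $X^{(\xi)}$ be the $\xi$-th Cantor--Bendixson derivative of $X$. The \emph{height} $\hgt X$ is the least $\xi$ with $X^{(\xi)}=\emptyset$, and $\rk_X(x)$ is the largest $\xi$ with $x\in X^{(\xi)}$. When $X$ is an ordinal we write $\CB(x)$ for this rank. For an interval $I$, let $X[I]=\{x\in X:\rk_X(x)\in I\}$. ``Near $x$'' means in some punctured neighbourhood of $x$. In a graph, $N(x)$ is the set of neighbours of $x$, and $N(X)=\bigcup_{x\in X}N(x)$. Natural sum is denoted by $\oplus$.

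\begin{fact}[{\cite[Theorem 4.5]{Hil}, in terms of heights}]\label{union}
$\hgt(X\cup Y)\le\hgt X\oplus\hgt Y$. So if $\lambda$ is a power of $\omega$, the sets of height less than $\lambda$ form an ideal.
\end{fact}

\begin{fact}[\cite{CH}]\label{EM}
$R^{cl}(\omega^{\omega^\beta},3)\le\omega^{\omega^{\beta\cdot2}}$.
\end{fact}

A \emph{tree} of rank $0$ is a singleton. A tree of rank $\rho>0$ is a set $\{x\}\cup\bigcup_nT_n$, where $T_0<T_1<\cdots$ are trees of nondecreasing ranks $\rho_n$, $\sup(\rho_n+1)=\rho$, and $x=\sup\bigcup_nT_n$. We call $x$ the \emph{top}, the $T_n$ the \emph{cones at $x$}, and their tops the \emph{children} of $x$. These terms apply recursively to all points of the tree. Points without children are \emph{leaves}. Each point has finitely many \emph{ancestors}, among which we count the point itself.

A tree of rank $\rho$ is compact and has height $\rho+1$. Its rank is unchanged if cones are discarded, provided infinitely many are kept at each remaining point which had any. If $\rk_X(x)\ge\rho$, then $X$ contains a tree of rank $\rho$ with top $x$.

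\begin{numberedRemark}\label{sum}
Let $\rho$ be a limit ordinal, and suppose a family of sets has a member of height above $\xi$ for each $\xi<\rho$. Then there are trees $T_0<T_1<\cdots$, each inside some member, whose union has height $\rho$. Indeed, take trees with distinct tops and ranks increasing to $\rho$, pass to a subsequence with increasing tops, and discard finitely many cones at each top. The union is a closed copy of $\omega^\rho$. Thus containing a closed copy of $\omega^\rho$, containing a homeomorphic copy, and having height at least $\rho$ are equivalent.
\end{numberedRemark}

\begin{definition}
Write $\rho=\omega^{e_1}+\dots+\omega^{e_m}$ with $e_1\ge\dots\ge e_m$. The \emph{zones} of $\rho$ are the $m$ consecutive intervals of lengths $\omega^{e_1},\dots,\omega^{e_m}$ which partition $[0,\rho)$.
\begin{itemize}
\item A \emph{flag} of $Y$ at $x\in Y$ is a pair $(x,I)$, where $I$ is a zone of $\rk_Y(x)$. We identify it with the filter generated by its \emph{basic sets} $Y[I]\cap(a,x)$, $a<x$.
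\item A set $X\subseteq Y$ \emph{uses} this flag if $x\in X$ and $X$ meets all its members.
\item $Y$ is \emph{canonical} for a family $\mathcal D$ if, for each $D\in\mathcal D$, every flag of $Y$ contains $D$ or its complement.
\end{itemize}
\end{definition}

There are finitely many flags at $x$, and any choice of a member from each flag used by $X$ at $x$ covers $X$ near $x$. The next lemma is a transfinite form of part of the canonization in \cite{Mer19}.

\begin{lemma}\label{canon}
Let $\mathcal D$ be a countable family of sets, and let $x\in X$.
\begin{enumerate}[(a)]
\item If $\rk_X(x)\ge\rho$, then $X$ contains a tree of rank $\rho$ with top $x$ which is canonical for $\mathcal D$.
\item $X$ contains a tree $Y$ with top $x$ such that $\rk_Y=\rk_X$ on $Y$, and for all $y\in Y$, all $\xi$ and all $D\in\mathcal D$, the set $Y[\{\xi\}]$ is, near $y$, contained in or disjoint from $D$.
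\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal D=\{D_0,D_1,\dots\}$ and use induction on $\rho$. Write $\rho=\rho'+\omega^e$, with $[\rho',\rho)$ the last zone, and take nondecreasing $\xi_n$ with $\sup(\xi_n+1)=\omega^e$. By Fact \ref{union} there are points $x_n$ increasing to $x$, and cells $C_n$ of the partition generated by $D_0,\dots,D_n$, such that $x_n$ has rank at least $\xi_n$ in $C_n\cap X^{(\rho')}$. By induction, there is a canonical tree
\[
Y_n\subseteq(X\setminus X^{(\rho')})\cup(C_n\cap X^{(\rho')})
\]
of rank $\rho'+\xi_n$ with top $x_n$. Its points of rank at least $\rho'$ lie in $C_n$, and the zones of $\rho'$ are zones of $\rho'+\xi_n$. So, after discarding finitely many cones at $x_n$, we may assume that $Y_n>x_{n-1}$ and that $Y_n[I]$ is contained in or disjoint from $D_k$, for all $k\le n$ and all zones $I$ of $\rho$. Pass to a subsequence on which each of these alternatives is eventually constant. Then $\{x\}\cup\bigcup_nY_n$ is as required.

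(b) Use induction on $\rho=\rk_X(x)$. Take $x_n$ increasing to $x$ with nondecreasing ranks $\rho_n$ and $\sup(\rho_n+1)=\rho$, and let $Y_n$ be the tree given for $x_n$. Enumerate the pairs $(\xi,D)\in\rho\times\mathcal D$. Discard finitely many cones at $x_n$ so that $Y_n>x_{n-1}$ and $Y_n[\{\xi\}]$ is contained in or disjoint from $D$ for the first $n$ pairs. Pass to a subsequence as before.
\end{proof}

Given a power $\lambda$ of $\omega$, the \emph{layers} of $X$ are the sets $L_\tau(X)=X[[\lambda\tau,\lambda(\tau+1))]$. The zones of $\lambda\tau$ are zones of $\rk_X(x)$ for every $x\in L_\tau(X)$. A \emph{transversal} of $X$ is a tree in $X$ whose points of rank $\tau$ lie in $L_\tau(X)$, for each $\tau$.

\begin{lemma}\label{transversal}
Suppose that $\hgt X\ge\lambda(\rho+1)$ and that each of $A_0,A_1,\dots$ meets every layer of $X$ in a set of height less than $\lambda$. Then some transversal of rank $\rho$ has finite intersection with every $A_n$.
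\end{lemma}

\begin{proof}
Each neighbourhood of a point of $X$ meets each lower layer in a set of height $\lambda$. So we may choose the points of the tree one at a time, parents before children, with the $n$-th point outside $A_0\cup\dots\cup A_n$.
\end{proof}

The following is a topological relative of the theorem of Causey and Doebele \cite{CD} on pairs in well-founded trees.

\begin{lemma}\label{flagRamsey}
Colour the flags of $Y$ with colours $1,\dots,r$. If $X\subseteq Y$ has height at least $\omega^{e_1\oplus\dots\oplus e_r}$, then for some $i$ there is a subset of $X$ of height at least $\omega^{e_i}$ using only flags of colour $i$.
\end{lemma}

\begin{proof}
Call a set using only colour $i$ an $i$-set. We use induction on $e=e_1\oplus\dots\oplus e_r$. Suppose the conclusion fails. Then all $e_i>0$, and by Remark \ref{sum} there are $d_i<e_i$ and $n<\omega$ such that every $i$-set in $X$ has height less than $\omega^{d_i}n$. Let $d<e$ be the largest of the sums obtained by replacing one $e_i$ with $d_i$, and let $\lambda=\omega^d$. By induction, every subset of $X$ of height $\lambda$ contains, for each $i$, an $i$-set of height at least $\omega^{d_i}$.

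Let $m<\omega$ be large, and take a tree $X_1\subseteq X$ of rank $\lambda m$, canonical for all the sets $Y[I]$. If $x\in L_k(X_1)$ and $l<k$, then $\{x\}\cup L_l(X_1)$ uses exactly one flag of $Y$ at $x$. Let $c(x,l)$ be its colour. By Lemma \ref{canon}(a), after discarding finitely many cones at the top, there is a tree $X_2\subseteq X_1$ of rank $\lambda m$ on each layer of which $x\mapsto(k,(c(x,l))_{l<k})$ is constant. Two layers of $X_2$ cannot fit in one layer of $X_1$, so $L_k(X_2)\subseteq L_k(X_1)$. By Ramsey's theorem, there are a colour $i$ and $n$ pairwise nonconsecutive indices below $m$ such that $c(x,l)=i$ whenever $l<k$ are among them and $x\in L_k(X_2)$.

For each such index $k$ and each $u\in X_2$ of rank $\lambda(k+1)$, choose an $i$-set of height at least $\omega^{d_i}$ in $L_k(X_2)$, between $u$ and the preceding point of $X_2^{(\lambda(k+1))}$, if any. For fixed $k$ these sets lie in disjoint open intervals, and every neighbourhood of a point in a higher selected layer contains one of them. Their union over all $k$ and $u$ is therefore an $i$-set of height at least $\omega^{d_i}n$, a contradiction.
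\end{proof}

\section{Upper bound}

We begin with a reduction similar to the relation $\perp$ of \cite{Mer20}.

\begin{lemma}\label{oppress}
Let $\gamma$ be a limit ordinal, and consider a graph on $\omega^\gamma$ with no independent set of height $\gamma$. Suppose that for each $\xi<\gamma$ there is $\xi'<\gamma$ such that all sets of height at least $\xi'$ have independent subsets of height at least $\xi$. Then there are $Z$ of height $\gamma$ and $\theta<\gamma$ such that any $X,Y\subseteq Z$ with $\hgt X\ge\theta$ and $\hgt Y=\gamma$ have an edge between them.
\end{lemma}

\begin{proof}
Suppose not, and let $\xi_n$ be cofinal in $\gamma$. Starting from $Z_0=\omega^\gamma$, choose $X_n,Z_{n+1}\subseteq Z_n$ with no edge between them, $\hgt X_n\ge\xi_n'$ and $\hgt Z_{n+1}=\gamma$. Take an independent subset of height at least $\xi_n$ in each $X_n$. Their union is independent and has height $\gamma$.
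\end{proof}

Until the end of Proposition \ref{upper}, let $\nu$ be an infinite power of $\omega$, and put $\beta=\omega^\nu$ and $\gamma=\omega^\beta$. Then $\beta>\omega$, and both $\beta$ and $\gamma$ are closed under multiplication. We assume, for a contradiction, that $G$ is a triangle-free graph on $\omega^\gamma$ with no independent set of height $\gamma$. By Fact \ref{EM}, Lemma \ref{oppress} supplies $Z$ and $\theta$.

By Lemma \ref{canon} and Remark \ref{sum}, take $Z_0\subseteq Z$ of height $\gamma$, canonical for all the sets $N(z)$. For a flag $\varphi$ put $N(\varphi)=\{z:N(z)\in\varphi\}$. Let $\N$ consist of the sets $N(z)$ and the sets $N(\varphi)$ for flags $\varphi$ of $Z_0$. This family is countable. Its members are independent, so they have height less than $\gamma$. If $X\subseteq Z_0$ is also canonical for the sets $N(z)$, then $N(\varphi)\in\N$ for each flag $\varphi$ of $X$, since $\varphi$ is compatible with a flag of $Z_0$. For $x\in M\subseteq Z_0$ put
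\[
N_M(x)=\{z:x\in\overline{N(z)\cap M}\}.
\]
This is the union of $N(x)$ and finitely many other members of $\N$.

Take $Z_1\subseteq Z_0$ of height $\gamma$, canonical for $\N$. The letter $\psi$ will always denote a flag of $Z_1$, and ``uses'' will refer to these flags. We shall often apply the following consequence of canonicity.
\begin{itemize}
\item[$(*)$] If $y\in Y\subseteq Z_1$, $D\in\N$ and $D\cap Y$ accumulates at $y$, then $D\in\psi$ for some $\psi$ used by $Y$ at $y$.
\end{itemize}
By Lemma \ref{flagRamsey} and Remark \ref{sum}, for every finite partition of the flags of $Z_1$ there is a set of height $\gamma$ using flags from one cell only. Hence there is an ultrafilter $\F$ on these flags such that, for every $\Psi\in\F$, some subset of $Z_1$ of height $\gamma$ uses only flags in $\Psi$. ``For most $\psi$'' refers to $\F$.

\medskip
Several proofs use the following procedure, which we call \emph{interleaving} a tree $X\subseteq Z_1$. We choose points one at a time, beginning with the top of $X$. At each later stage we do one of two things.
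\begin{itemize}
\item We start a \emph{new tree} in $Z_1$, above $X$ and all earlier trees, by choosing its top.
\item We choose a new child of a point already chosen. The cone having this child as its top is a \emph{new cone}.
\end{itemize}
Bookkeeping ensures that every chosen point other than a leaf receives infinitely many chosen children, and that the ranks of the new trees are cofinal in $\gamma$. The chosen points form a tree $X'\subseteq X$ of the same rank as $X$, and a set $Y'$ of height $\gamma$. If $X$ has rank $\theta$, there must be an edge between $X'$ and $Y'$.

A new cone at $x$ can be put inside any prescribed neighbourhood of $x$. A new tree can be made to miss any prescribed set of height less than $\gamma$, and to use only flags from a prescribed member of $\F$.

\begin{lemma}\label{peel}
Let $M\subseteq Z_1$ be a tree of rank $\theta$ and let $Y\subseteq Z_1$ have height $\gamma$. Then $Y$ uses some $\psi$ such that $N_M(x)\in\psi$ for infinitely many $x\in M$.
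\end{lemma}

\begin{proof}
Otherwise, by $(*)$, for each $y\in Y$ the set $N_M(x)\cap Y$ accumulates at $y$ for only finitely many $x$. Interleave $M$, taking the new trees inside $Y$. A new point of $M$ is chosen outside these finite sets, for all $y$ chosen so far. A new tree misses $N_M(x)$ for all chosen $x\in M$, and a new cone at $y\in Y$ misses $N_M(x)$ for all $x$ chosen since $y$. Thus $y\notin N_M(x)$ whenever $y$ is chosen after $x$. This lets us make a new cone at $x$ miss $N(y)$ for all $y$ chosen since $x$. Then there is no edge between $M'$ and $Y'$, a contradiction.
\end{proof}

Call $\psi$ and $\psi'$ \emph{joined} if there is an edge between $D$ and $D'$ for all $D\in\psi$ and $D'\in\psi'$. Joined flags have no independent member in common. Let $\Psi^*$ be the set of those $\psi$ which are joined to most $\psi'$.

\begin{lemma}\label{joined}
$\Psi^*\in\F$.
\end{lemma}

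\begin{proof}
Otherwise some tree $X$ of rank $\theta$ uses no flag in $\Psi^*$. Interleave $X$. Take each new tree $T$ so that, for every chosen $x\in X$, it misses $N_X(x)$ and uses no flag joined to a flag used by $X$ at $x$. For such an $x$ and any $y\in T$, there are neighbourhoods of $x$ in $X$ and of $y$ in $T$ with no edge between them. By compactness of $T$, some neighbourhood of $x$ in $X$ has no edge to $T$. Put all later cones at $x$ inside it. Again there is no edge between $X'$ and $Y'$.
\end{proof}

Call $X\subseteq Z_1$ \emph{tame} if $N(\psi)\cap X$ is finite for most $\psi$. Subsets of tame sets are tame.

\begin{lemma}\label{tame}
Every $X\subseteq Z_1$ of height $\gamma$ contains tame trees of every rank $\rho<\gamma$.
\end{lemma}

\begin{proof}
If $\psi\in\Psi^*$, then $N(\psi)\cap N(\psi')=\emptyset$ for most $\psi'$, so $N(\psi)\cap X$ is tame. We are done unless all these sets have height at most $\rho$. In that case Lemma \ref{transversal}, with $\rho<\lambda<\gamma$, gives a tree of rank $\rho$ meeting each of them in a finite set. It is tame by Lemma \ref{joined}.
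\end{proof}

\begin{definition}
Let $\lambda$ be a power of $\omega$. A \emph{$\lambda$-link} in $X$ consists of a set $R\subseteq X$ and sets $S_{x,n}\subseteq X\cap[0,x)$ for $x\in R$ and $n<\omega$, all of height at least $\lambda$, such that every neighbourhood of $x$ contains $S_{x,n}$ for all large $n$.
\begin{itemize}
\item The link is \emph{closing for $\psi$} if for each $x\in R$ there is $D_x\in\N\cap\psi$ with the following property. For every vertex $z$, near $x$, the set $S=\bigcup_{x',n}S_{x',n}$ is contained in $N(z)$ if $z\in D_x$, and is disjoint from $N(z)$ otherwise.
\item The link is \emph{opening} if for each $x\in R$ and most $\psi$ there is a neighbourhood $O(x,\psi)$ of $x$ with the following property. If $x'\in R\cap O(x,\psi)$ and $D\in\psi$, then for all large $n$ there is $z\in D$ with $S_{x',n}\subseteq N(z)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{closing}
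If $X$ is tame and $\hgt X>\lambda(\theta+1)$, then for most $\psi$ there is a $\lambda$-link in $X$ which is closing for $\psi$.
\end{lemma}

\begin{proof}
We may assume that $X$ is a tree of rank $\lambda(\theta+1)$, canonical for $\N$. For $\tau\le\theta$ and a zone $I$ of $\lambda\tau$, let
\[
R(\psi,\tau,I)=\{x\in L_\tau(X):N((x,I))\in\psi\}.
\]
If this set has height $\lambda$, we obtain the link by taking $D_x=N((x,I))$ and letting the $S_{x,n}$ be shrinking basic sets of $(x,I)$.

So if the lemma fails, there is $\Psi\in\F$ such that, for $\psi\in\Psi$, all the sets $R(\psi,\tau,I)$ have height less than $\lambda$ and $N(\psi)\cap X$ is finite. By Lemma \ref{transversal}, some transversal $M$ of rank $\theta$ meets $\bigcup_{\tau,I}R(\psi,\tau,I)$ in a finite set for each $\psi\in\Psi$. For $x\in M\cap L_\tau(X)$, the set $N_M(x)$ is covered by $N(x)$ and the sets $N((x,I))$, with $I$ a zone of $\lambda\tau$. All of these lie in $\N$. Hence each $\psi\in\Psi$ contains $N_M(x)$ for only finitely many $x$, contrary to Lemma \ref{peel}.
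\end{proof}

\begin{lemma}\label{opening}
If $X$ is tame and $\hgt X>\lambda(\theta+1)$, then there is an opening $\lambda$-link in $X$.
\end{lemma}

\begin{proof}
Let $X_0\subseteq X$ be a tree of rank $\lambda(\theta+1)$, canonical for $\N$. For $x\in L_\tau(X_0)$ with $\tau\le\theta$, let $u$ be the least point of $X_0^{(\lambda(\tau+1))}$ above $x$. It has rank exactly $\lambda(\tau+1)$, so $L_\tau(X_0)$ determines a flag $B(x)$ of $X_0$ at $u$. All members of $B(x)$ have height at least $\lambda$. Put
\[
P(D)=\{x:N(z)\in B(x)\text{ for some }z\in D\}.
\]
Let $X_1\subseteq X_0$ be a tree of the same rank, canonical for the layers of $X_0$ and for the sets $P(D)$, where $D$ ranges over the basic sets of flags of $Z_1$.

Near $x\in X_1$, the layer of $X_0$ containing $x$ has height less than $\lambda$. By canonicity, near $x$ it misses the layers of $X_1$ below that of $x$. This gives:
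\begin{itemize}
\item[$(\dagger)$] If $x'$ is in a lower layer of $X_1$ than $x$, and is close enough to $x$, then $X_0[J]\cap(x',x)\in B(x')$, where $J$ is the zone of $\rk_{X_0}(x)$ containing $\rk_{X_0}(x')$.
\end{itemize}

For $\tau\le\theta$ and a zone $I$ of $\lambda\tau$, let $C(\psi,\tau,I)$ be the set of $x\in L_\tau(X_1)$ which lie in the closure of $P(D)\cap X_1[I]$ for every basic $D\in\psi$. It is closed in $L_\tau(X_1)$. Let $X_2\subseteq X_1$, with the same top, be given by Lemma \ref{canon}(b) for these sets. For $x\in L_\tau(X_2)$, say that $(x,I)$ \emph{sees} $\psi$ if $C(\psi,\tau,I)$ contains a neighbourhood of $x$ in $L_\tau(X_2)$. The points of rank $\lambda\tau$ are isolated and dense in this layer. So if $(x,I)$ does not see $\psi$, then some neighbourhood of $x$ contains no such point belonging to $C(\psi,\tau,I)$. Let
\[
R(\tau,I)=\{x\in L_\tau(X_2):(x,I)\text{ sees most }\psi\}.
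\]

\medskip
\noindent\textbf{Claim.} Some $R(\tau,I)$ has height $\lambda$.

\begin{proof}[Proof of Claim]
Suppose not. We build, from the top down, a transversal $M$ of $X_2$ of rank $\theta$ which avoids all the $R(\tau,I)$. Suppose $x\in M$ has rank $\tau$. The set $\Psi_x$ of flags seen by no $(x,I)$ belongs to $\F$; enumerate it. To place the $n$-th cone at $x$, take $x^*\in X_2$ of rank $\lambda\tau$, equal or close to $x$, lying outside $C(\psi,\tau,I)$ for all $I$ and the first $n$ flags $\psi\in\Psi_x$. Each of these flags has a member $D$ such that $P(D)$ misses the lower layers near $x^*$. Build the cone there. As a result, for each $\psi\in\Psi_x$, all but finitely many cones at $x$ miss $P(D)$ for some $D\in\psi$ depending on the cone.

Now interleave $M$. A new tree uses only flags $\psi$ which have $N(\psi)\cap X$ finite and which lie in $\Psi_x$ for all chosen $x\in M$. When taking a new cone $T$ at $x\in M$, consider the chosen points $y$ of trees started after $x$, and the flags those trees use at $y$. Take $T$ so that each of these flags has a member $D$ with $T\cap P(D)=\emptyset$. Put all later cones at $y$ inside the union of these sets $D$.

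Apply Lemma \ref{peel} to $M'$ and $Y'$, obtaining a flag $\psi$ at some $y\in Y'$. There is $x\in M'$, chosen after $y$, with $N_{M'}(x)\in\psi$ and $N(x)\notin\psi$. Pick $z\in Y'\cap N_{M'}(x)\setminus N(x)$ in a cone at $y$ chosen after $x$. Then $N(z)\cap M'$ accumulates at $x$ within $X_0[J]$, for some zone $J$ of $\rk_{X_0}(x)$, and so $X_0[J]\subseteq N(z)$ near $x$. By $(\dagger)$, some descendant $x''$ of $x$ has $N(z)\in B(x'')$.

Let $x'$ be the first ancestor of $x$ chosen after the tree of $y$ was started, and let $y'$ be the last ancestor of $z$ chosen before $x'$. Then $x''$ lies in the cone $T$ with top $x'$, and $z$ lies in a later cone at $y'$. So $z\in D$ for some $D$ with $T\cap P(D)=\emptyset$. But $x''\in P(D)$, a contradiction.
\end{proof}

Let $R=R(\tau,I)$ be as in the claim. For $x\in R$, take $x_n\in X_1[I]$ converging to $x$, all close enough for $(\dagger)$. Enumerate the basic sets of flags of $Z_1$. Choose $S_{x,n}\in B(x_n)$ inside $X_0\cap(x_n,x)$ so that, for each of the first $n$ basic sets $D$, if $x_n\in P(D)$ then $S_{x,n}\subseteq N(z)$ for some $z\in D$. If $x\in C(\psi,\tau,I)$ and $D\in\psi$ is basic, then $x_n\in P(D)$ for all large $n$, by canonicity of $X_1$. By the definition of $R$, the link is opening.
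\end{proof}

We now assemble links into trees. Fix a power $\delta$ of $\omega$ with $\theta+1<\delta<\gamma$. Put $f(0)=1$. If $\rho=\omega^{e_1}+\dots+\omega^{e_m}$ with $e_1\ge\dots\ge e_m$, put
\[
f(\rho)=\delta^{\,\omega\cdot e_1+m}.
\]
Then $f(\rho)<\gamma$ for $\rho<\gamma$. This is the only place where we need that $\beta$ is greater than $\omega$ and closed under multiplication.

A \emph{linked tree} $H$ of rank $\rho$ is built in a tame set of height at least $f(\rho)$ by the following recursion. For $\rho=0$ take a point. Otherwise write $\rho=\omega^{e_1}+\rho'$, let $\lambda=\delta^{\,\omega\cdot e_1+(m-1)}$, and take nondecreasing $\rho_n$ with $\sup(\rho_n+1)=\omega^{e_1}$. Note that $f(\rho'),f(\rho_n)\le\lambda$.
\begin{itemize}
\item Choose a $\lambda$-link, by Lemma \ref{closing} or Lemma \ref{opening}.
\item Build a linked tree $H^\circ\subseteq R$ of rank $\rho'$.
\item For each leaf $x$ of $H^\circ$, build linked trees $H_{x,n}\subseteq S_{x,k_n}$ of ranks $\rho_n$. Let $k_n$ increase so fast that $H^\circ\cap[0,x)<H_{x,0}<H_{x,1}<\cdots$.
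\end{itemize}
The union $H$ of these sets is a tree of rank $\rho$, in which the cones at a leaf $x$ of $H^\circ$ are the $H_{x,n}$.

The \emph{parts} of $H$ are $H$ itself and the parts of $H^\circ$ and of the $H_{x,n}$; a singleton has no parts. Each part has its own link, and each point lies in finitely many parts. By induction on $\rho$, if $x$ is a proper ancestor of $x'$, then some part $K$ has $x\in K^\circ$ and $x'\in K\setminus K^\circ$.

\begin{prop}\label{upper}
If $\nu$ is an infinite power of $\omega$, then $R^{cl}(\Omega_\nu,3)=\Omega_\nu$.
\end{prop}

\begin{proof}
By Remark \ref{sum} it suffices to find a triangle in $G$. Fix a tame tree $X^*\subseteq Z_1$ of rank $f(\theta)$, and enumerate $\N$ and $\Psi^*$. Using Lemmas \ref{tame} and \ref{opening}, build linked trees $X^*<Y_0<Y_1<\cdots$, with ranks increasing to $\gamma$ and all links opening, such that
\begin{itemize}
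\item $Y_j$ misses the first $j$ members of $\N$;
\item each $\psi$ used by $Y_j$ is joined to the first $j$ members of $\Psi^*$, and has $N(\psi)\cap X^*$ finite.
\end{itemize}
For a part $K$ of some $Y_j$, write $O_K(y,\psi)$ for the neighbourhoods given by its link. For each of the countably many pairs $(K,y)$ with $y\in K^\circ$, this neighbourhood is defined for most $\psi$. Let $\Psi_m\in\F$ be the set of $\psi\in\Psi^*$ for which it is defined for the first $m$ pairs.

By Lemma \ref{closing}, build a linked tree $X\subseteq X^*$ of rank $\theta$ in which the link of each part $H$ is closing for some $\psi_H\in\Psi_{m(H)}$. We make $H\mapsto m(H)$ injective by allotting disjoint infinite sets of indices during the recursion. For $x\in H^\circ$, write $D_{H,x}\in\N\cap\psi_H$ for the set given by this link.

Interleave $X$, taking the new trees from among the $Y_j$, according to the rules below. In them, $x$ and $y$ range over the points already chosen in $X$ and in the $Y_j$, and $H$ and $K$ range over the parts with $x\in H^\circ$ and $y\in K^\circ$. Some vertices are named as \emph{witnesses} along the way.
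\begin{enumerate}
\item A new tree misses all the $N(x)$ and $D_{H,x}$, and uses only flags joined to all the $\psi_H$.
\item A new cone at $y\in Y_j$ misses each $N(x)$ and $D_{H,x}$ whose intersection with $Y_j$ does not accumulate at $y$.
\item A new cone at $y$ lies in each $O_K(y,\psi_H)$ which is defined.
\item Suppose the new child of $y$ is the top of $K_{y,n}$. If $D=D_{H,x}$ is such that for all large $n'$ some $z\in D$ has $K_{y,n'}\subseteq N(z)$, then $n$ is among these $n'$, and one such $z$ is named as a witness.
\item A new point $x'$ of $X$ is such that $N(x')\cap Y_j$ accumulates at no chosen $y\in Y_j$, and all the $O_K(y,\psi_{H'})$ are defined for every part $H'$ with top $x'$.
\item Let $T$ be a new cone at $x$, and let $z$ be a witness or a chosen point of some $Y_j$. Then $T\cap(H\setminus H^\circ)$ is contained in $N(z)$ if $z\in D_{H,x}$, and is disjoint from $N(z)$ otherwise.
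\end{enumerate}
At each stage these rules exclude only finitely many options. For (5), this follows from $(*)$, the finiteness of the sets $N(\psi)\cap X^*$, and the injectivity of $m$.

There is an edge between some $x\in X'$ and some $y\in Y'$, say $y\in Y_j$. By (1), (2) and (5), $y$ was chosen before $x$. Let $x^-$ be the last ancestor of $x$ chosen before $y$, and let $H$ be a part with $x^-\in H^\circ$ and $x\in H\setminus H^\circ$. By (6),
\[
y\in D_{H,x^-}.
\]
In particular, by (1), $Y_j$ was started before $x^-$ was chosen. Let $r$ be the top of $H$.

Suppose that $r$ was chosen before $Y_j$ was started. By (1), every flag used by $Y_j$ is joined to $\psi_H$. Since $D_{H,x^-}$ is an independent member of $\psi_H$, it follows from $(*)$ that $D_{H,x^-}\cap Y_j$ accumulates nowhere. Rule (2), applied at the last ancestor of $y$ chosen before $x^-$, gives $y\notin D_{H,x^-}$. This is false.

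So $r$ was chosen after $Y_j$ was started, and before $y$. Let $y_0$ be the last ancestor of $y$ chosen before $r$. Let $K$ be a part with $y_0\in K^\circ$ and $y\in K\setminus K^\circ$, say $y\in K_{y_1,n}$. Either $y_1=y_0$, or $y_1$ lies in a cone at $y_0$ chosen after $r$. By (5) and (3), $y_1\in O_K(y_0,\psi_H)$.

The top $y_2$ of $K_{y_1,n}$ was chosen after $r$ and no later than $y$. Hence the last ancestor $x_1$ of $x$ chosen before $y_2$ lies on the branch from $r$ to $x^-$. So $x_1\in H^\circ$ and $D_{H,x_1}\in\psi_H$. As the link of $K$ is opening, when $y_2$ was chosen rule (4) named a witness $z\in D_{H,x_1}$ with $K_{y_1,n}\subseteq N(z)$. The cone at $x_1$ containing $x$ was chosen afterwards, so $x\in N(z)$ by (6). Thus $\{x,y,z\}$ is a triangle.
\end{proof}

The ordinal $\omega^\omega$ is not covered by Proposition \ref{upper}. It yields to the older methods of Specker \cite{Spe} and Larson \cite{Lar}, and we include the argument to complete the list.

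\begin{prop}\label{small}
$R^{cl}(\omega^\omega,3)=\omega^\omega$.
\end{prop}

\begin{proof}
Fix a triangle-free graph on $\omega^\omega$ and a nonprincipal ultrafilter $\mathcal U$ on $\omega$. We use trees of finite rank $m$ with all leaves at depth $m$, and name their points by sequences in $\omega^{\le m}$. A \emph{plan} prescribes the lengths of some sequences, the initial segments they share, and the order in which their entries are chosen. Taking iterated $\mathcal U$-limits in this order gives a plan for two sequences a \emph{value}, adjacent or not. Its \emph{depths} are the lengths at which the sequences separate, pause for each other, or end. Its \emph{shape} is the plan up to order isomorphism of the depths.

Each entry can be chosen to respect finitely many such limits. So a plan for three sequences whose three restrictions are adjacent yields a triangle. Likewise, choosing points one at a time at prescribed depths, we get a tree in which every pair obeys the value of some plan with depths among those prescribed.

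We first show that a tree of large enough finite rank contains an independent tree of rank $n$. By Ramsey's theorem there is a set $E$ of $2n+1$ depths such that values of plans with at most $n+1$ depths, all in $E$, depend only on shape. If there is no independent tree of rank $n$, one of these shapes is adjacent. Plan $s,t$ in this shape, with $|s|\le|t|$ and all depths but the largest among the first $n$ members of $E$. During the last run of entries of $t$, beyond those depths, replace $t$ by two sequences forming the same shape on the remaining members of $E$. If the shape has $|s|=|t|$, give $s$ their common length. All three pairs now have the adjacent shape, a contradiction.

If there is no independent set of height $\omega$, Lemma \ref{oppress} therefore gives $Z$ and a finite $\theta$. By Ramsey's theorem, choose trees $T_0<T_1<\cdots$ in $Z$ and sets $E_j$ of $j$ positive depths in $T_j$ with the following property. For each point $s$ of an earlier tree with entries below $j$, the value of a plan which extends $s$ and builds a point of $T_j$ at depths in $E_j$ depends on those depths only through their number.

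Now consider plans which start in $T_i$ and treat the index $j$ as the first entry of the second sequence. For large $i$, there is $E_i'\subseteq E_i$ of size $\theta+1$ such that, when the two sequences use depths in $E_i'$ and $E_j$, the value depends only on the number $m\le2\theta+2$ of alternating runs. Some $m$ is adjacent. Otherwise, choosing points one at a time would give a tree of rank $\theta$ in $T_i$ and a subset of $Z$ of height $\omega$ with no edge between them. One $m$ serves for $\mathcal U$-most $i$. Plan $x,y,z$, each beginning with the index $i$ of its own tree and using depths in $E_i'$. Order their runs as $(xyz)^k$ if $m=2k$, and as $(xyz)^kyx$ if $m=2k+1$. Each pair has $m$ runs, so there is a triangle.
\end{proof}

\section{Lower bound}

Let $\beta>0$ and $\gamma=\omega^\beta$. For $x,x'<\omega^\gamma$ of different $\CB$ ranks, the \emph{label} $\Delta(x,x')<\beta$ is the largest exponent at which the Cantor normal forms of $\CB(x)$ and $\CB(x')$ differ. An \emph{$e$-slice} is the set of points whose $\CB$ ranks have prescribed coefficients at all exponents $\ge e$. A zone of $\CB(x)$ of length $\omega^e$ determines an $e$-slice, on which $\Delta(x,\cdot)=e$. Say that $X$ \emph{uses the label} $e$ at $x\in X$ if $x$ is a limit of points $x'\in X$ with $\Delta(x,x')=e$. Only finitely many labels are used at each point.

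\begin{lemma}\label{fewlabels}
If the labels used by $X$ lie in a set of order type $\sigma$, then $\hgt X\le\omega^\sigma$.
\end{lemma}

\begin{proof}
Near $x\in X$, the set $X$ is covered by finitely many slices, each an $e$-slice for some label $e$ used at $x$. The trace of $X$ on an $e$-slice uses only labels below $e$. By induction on $\sigma$ and Fact \ref{union}, $\rk_X(x)<\omega^\sigma$.
\end{proof}

We use the anti-tree order of \cite{CH}: $x\le^*u$ if $x\le u$ and all ordinals in $[x,u)$ have $\CB$ rank less than $\CB(u)$. The points $\le^*$-above $x$ form a chain of increasing rank. Fix an injection $t:\omega^\gamma\to\omega$. The \emph{path} of $x$ is the finite set
\[
\pi(x)=\{t(u):x\le^*u,\text{ and }t(u)<t(v)\text{ whenever }x\le^*v<^*u\}.
\]
Its members are the \emph{steps} of $x$. If $t(u)<t(u')$ are consecutive steps, give the step $t(u')$ the label $\Delta(u,u')$. Two properties follow from the definition. First, $\min\pi(x)\to\infty$ as $x\to\omega^\gamma$. Second, as $x'$ tends to $x$ from below, $\pi(x')$ eventually end-extends $\pi(x)$, the new steps tend to infinity, and their largest label is $\Delta(x,x')$.

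Call $(x,y)$ \emph{$m$-nested} if $\pi(x)=A_0\cup\dots\cup A_m$ and $\pi(y)=B_0\cup\dots\cup B_{m-1}$ for nonempty \emph{blocks}
\[
A_0<B_0<A_1<\dots<B_{m-1}<A_m.
\]
For $i\ge1$, let $a_i$ and $b_i$ be the largest labels in $A_i$ and $B_i$. The \emph{span} of $y$ is the interval $[\min\pi(y),\max\pi(y)]$. If all edges of a graph are nested pairs, a triangle can be listed as $x,y,z$ with decreasing spans. We then write $A_i,B_i$ for the blocks of $(x,y)$, use single primes for $(x,z)$, and use double primes for $(y,z)$.

A \emph{pattern} is a set $W$ of sequences of labels of some fixed length $m$. A point \emph{starts} $W$ in $X$ if it is the top of a tree in $X$ all of whose branches have the form $x_0,\dots,x_m$ with $(\Delta(x_{i-1},x_i))_{1\le i\le m}\in W$. Descending two such trees alternately gives:
\begin{itemize}
\item[$(**)$] If a pattern $W$ of length $m$ and a pattern $W'$ of length $m-1$ are each started in $X$ by points cofinal in $\omega^\gamma$, then $X$ has an $m$-nested pair with $(a_i)\in W$ and $(b_i)\in W'$.
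\end{itemize}
Removing a bounded set does not lower height $\gamma$. So to apply $(**)$ to all sets of height $\gamma$, it suffices to show that both patterns are started in each such set.

\begin{lemma}\label{first}
If $\beta$ is not a power of $\omega$, then $R^{cl}(\omega^\gamma,3)>\omega^\gamma$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_1+\beta_2$ with $\beta_1,\beta_2<\beta$, and call labels $\ge\beta_1$ large. If $x$ has a step with large label, let $q(x)$ be the last one, and let $p(x)$ and $r(x)$ be the first and last steps of $x$. Join two such points $x,y$ if
\[
q(x)<p(y)<r(x)<q(y).
\]
In a triangle with $p(x)<p(y)<p(z)$ we would have $p(z)<r(x)<q(y)<p(z)$, so there is none.

Let $\hgt X=\gamma$, and let $X_1$ be the set of points at which $X$ uses a label below $\beta_1$. By Lemma \ref{fewlabels}, $\hgt(X\setminus X_1)<\gamma$. So $X_1$ has height $\gamma$, and uses a large label. Hence the pattern ``large, not large'' is started in $X$, and likewise above any bound. Descend two trees witnessing this, in the order $x_0,x_1,y_0,x_2,y_1$, making each group of new steps later than all previous ones. Then $x_2$ is joined to $y_1$.
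\end{proof}

In the next two lemmas $\kappa$ is a power of $\omega$, and the \emph{class} of a label $e$ is the ordinal $\iota$ with $\kappa\iota\le e<\kappa(\iota+1)$.

\begin{lemma}\label{second}
If $\nu$ is a successor ordinal, then $R^{cl}(\Omega_\nu,3)>\Omega_\nu$.
\end{lemma}

\begin{proof}
Write $\beta=\omega^\nu=\kappa\omega$. Throughout this proof, replace every label by its class, a natural number. Join $x$ to $y$ if $(x,y)$ is $8$-nested and
\begin{align*}
(a_1,\dots,a_8)&\text{ is ordered like }(1,2,3,3,1,0,0,1),\\
(b_1,\dots,b_7)&\text{ is ordered like }(2,0,0,0,0,2,1),
\end{align*}
equalities included.

We first find an edge in each set of height $\gamma$. Take a bounded subset $X$ of height at least $\omega^{\kappa\cdot4}$. It uses finitely many classes. Suppose a word $\iota w$ is not started in a set $Y$. Then the points starting $w$ in $Y$ form a set which does not use $\iota$, and $w$ is not started in the remainder. By induction, $Y$ is a finite union of sets, each failing to use some letter of the word. So if every set of four classes had a word over it which is not started in $X$, then $X$ would be a finite union of sets using at most three classes each. This contradicts Lemma \ref{fewlabels} and Fact \ref{union}. Hence all words over some four classes are started in $X$, and $(**)$ gives an edge.

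Now suppose $x,y,z$ is a triangle. Call a step \emph{high} if its label is at least every later label in its path, and a \emph{peak} if its label exceeds every later one. These notions depend only on the path. For any edge:
\begin{itemize}
\item among $A_1,\dots,A_7$, exactly $A_3,A_4,A_5$ have high steps, and exactly $A_4$ has a peak;
\item among $B_1,\dots,B_7$, exactly $B_1,B_6,B_7$ have high steps, and exactly $B_6,B_7$ have peaks.
\end{itemize}
Take peaks $p\in A_4'$ and $q\in A_4''$. Then $p\in A_4$, since $p$ lies in the span of $y$, and $q\in B_0\cup B_6\cup B_7$.

Suppose first that $q\in B_0$. Then $A_0'=A_0$, so the first high step $r$ of $x$ after $A_0$ lies in $A_3\cap A_3'$. A high step $u\in B_1'$ satisfies
\[
q<u<r<B_3<p,
\]
and so $u\in B_6''\cup B_7''$. A high step $v\in B_1$ lies between $q$ and $p$, hence in $A_4''\cup A_5''$. Thus a peak $w\in B_6''$ satisfies $w>v>\min A_1'$. So $w\in B_6'\cup B_7'$, and $w>p$. Therefore $u\in B_6''$, and $B_3$ lies between two steps of $B_6''$, which is impossible.

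So $q\in B_6\cup B_7$. Let $r\in A_5$ be the last high step of $x$ in the span of $y$. As $p<r<q$, it is also the last one in the span of $z$, so $r\in A_5'$. Its label is therefore $a_5=a_5'$. A peak $w\in B_6'$ satisfies $\min\pi(z)<B_4<w$, so $w\in B_6''\cup B_7''$. Hence $A_5''<w<A_7'<B_7$. Since $A_5''$ has a high step,
\[
a_1'',a_2'',a_3''\ge a_5''\ge b_7>b_2=b_3=b_4=b_5.
\]
Thus none of $A_1'',A_2'',A_3''$ lies between $B_1$ and $B_6$. The steps of $z$ between $B_1$ and $B_6$ precede $q$, so they all lie in a single block $B_k''$.

If $\min\pi(z)<\min A_2$, consider the steps of $x$ in the span of $y$. The first one with label above $a_5$, say $r_1$, lies in $A_2\cap A_2'$. The first high one, say $r_2$, lies in $A_3\cap A_3'$. Then
\[
B_1<r_1<B_2'<r_2<B_3<p<B_4'<r<B_6,
\]
although $B_2'$ and $B_4'$ both lie in $B_k''$. So $B_1<\min\pi(z)<p$, and $k=0$.

Since $B_0''<B_4<r<B_5'$, the block $B_5'$ comes after $\min B_6$, and consequently $B_6<A_6'$. A high step $u\in B_1''$ also comes after $\min B_6$, hence after $p$. So $u\in B_6'\cup B_7'$, and $B_0''<B_6<u$. Then $B_6\subseteq A_1''$. But $B_6$ has a high step and $A_1''$ has none. The graph is therefore triangle-free.
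\end{proof}

\begin{lemma}\label{third}
Let $\nu=\omega^{\xi_1}+\dots+\omega^{\xi_n}$ with $\xi_1\ge\dots\ge\xi_n$ and $n\ge2$. If $\nu'=\omega^{\xi_1}+\dots+\omega^{\xi_{n-1}}$ is not an epsilon number, then $R^{cl}(\Omega_\nu,3)>\Omega_\nu$.
\end{lemma}

\begin{proof}
Let $\kappa=\omega^{\nu'}$ and $\kappa'=\omega^{\omega^{\xi_n}}$, so that $\beta=\omega^\nu=\kappa\kappa'$. Consider a step, neither first nor last in its path, with label $a$, and let $a^+$ be the largest later label. Its \emph{weight} is $0$ if $a$ is in a lower class than $a^+$, and $3$ if $a$ is in a higher class. When the classes agree, the weight is $1$ if $a\le a^+$ and $2$ if $a>a^+$. The weight of a block is the largest weight of its steps. Join $x$ to $y$ if $(x,y)$ is $6$-nested, $A_1,\dots,A_5$ have weights $1,2,3,2,1$, and $B_1,\dots,B_4$ have weight $0$.

Suppose $x,y,z$ is a triangle. Each of $A_1'',\dots,A_5''$ meets $B_0\cup B_5$. So the steps of $z$ between $B_0$ and $B_5$ lie in a single block $B_k''$, and the span of $z$ meets $B_0$ or $B_5$. The conditions on weights are symmetric under reversal, so assume that it meets $B_5$. A step $p\in A_3'$ of weight $3$ lies in $A_3$. The last step $r$ of $x$ of weight at least $2$ in the span of $y$ then lies in $A_4\cap A_4'$. Hence
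\[
B_0<A_1'<B_2'<p<B_3<r<B_4'<A_5'<B_5,
\]
although $B_2'$ and $B_4'$ both lie in $B_k''$. So there is no triangle.

The weight of a block is computed from its largest label and the largest label after it, by the same rule as for a step. Thus a $6$-nested pair is an edge if it has these patterns:
\begin{itemize}
\item[$W$:] $a_1\le a_2>a_3$ within one class, and $a_4>a_6\ge a_5$ within a lower class;
\item[$W'$:] $b_1,\dots,b_4$ are in lower classes than $b_5$.
\end{itemize}
Put $\delta=\omega^\kappa$ and $\eta=\kappa\omega$. It remains to show that both patterns are started in every bounded set $X$ of height at least $\delta^2$. Call a set \emph{$\iota$-rich} if it contains a tree of rank $\eta$ using only labels of class $\iota$.

\medskip
\noindent\textbf{Claim 1.} In an $\iota$-rich set, each of the patterns $a_4>a_6\ge a_5$ and $a_1\le a_2>a_3$ is started with labels of class $\iota$.

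\begin{proof}[Proof of Claim]
Let $T$ be a tree witnessing richness. We use the following observation. If $g$ maps a set into the class $\iota$, and $g(x')<g(x)$ for all $x'$ near $x$, then the set has height at most $\kappa$.

Suppose $a_5\le a_6$ is not started in $Y\subseteq T$. Let $g(x)$ be the largest label used by $Y$ at $x\in Y^{(1)}$. For $x'\in Y^{(1)}$ near $x$ we have $g(x')<\Delta(x,x')\le g(x)$, so $\hgt Y\le1+\kappa=\kappa$. Now let $x$ be the top of $T$. For some zone of $\CB(x)$, say of length $\omega^e$, the trace of $T$ on the corresponding $e$-slice has height above $\kappa$ in every neighbourhood of $x$. So $x$ starts $a_4>a_6\ge a_5$, with $a_4=e$.

In the same way, each $x\in T^{(\omega)}$ starts $\{(e,a):a<e\}$ in $T$ for some $e$. Let $g(x)$ now be the largest such $e$. If $a_1\le a_2>a_3$ is not started in $T$, then $g(x')<\Delta(x,x')$ for $x'\in T^{(\omega)}$ near $x$. This in turn gives $\Delta(x,x')\le g(x)$ near $x$. So $\hgt T\le\omega+\kappa<\eta$, a contradiction.
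\end{proof}

\noindent\textbf{Claim 2.} Given sets $X_\iota\subseteq X$ for $\iota<\kappa'$, there is $\iota$ such that either $X\setminus X_\iota$ is $\iota$-rich, or $X_\iota$ is $\iota'$-rich for some $\iota'<\iota$.

\begin{proof}[Proof of Claim]
Since $\nu'$ is not an epsilon number, $\kappa<\delta$, and so $\zeta=\omega\eta\omega$ is less than $\delta$. As $\xi_n$ is the least exponent of $\nu$, we have $a\iota<\kappa$ for $a<\kappa$ and $\iota<\kappa'$. Hence $\zeta^\iota<\delta$ for $\iota<\kappa'$.

Let $h(Y,\iota)$ be the supremum of the heights of the traces of $Y$ on $\kappa\iota$-slices. Then $h(Y,0)\le1$. Also $h(Y,\cdot)$ is continuous at limits, because finitely many labels occur near each point. Suppose $h(Y,\iota)\le\lambda$, a power of $\omega$. By Lemma \ref{transversal}, a trace of $Y$ on a $\kappa(\iota+1)$-slice with height at least $\lambda\omega(\rho+1)$ contains a tree of rank $\rho$ meeting each $\kappa\iota$-slice in a finite set. Such a tree uses only class $\iota$, and so $\rho<\delta$ by Lemma \ref{fewlabels}. Therefore
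\[
h(Y,\iota+1)\le\lambda\omega(\delta+1),\qquad\text{and}\qquad h(Y,\iota+1)\le\lambda\omega(\eta+1)\text{ unless $Y$ is $\iota$-rich.}
\]
Suppose the claim fails. Then $h(X_\iota,\iota)\le\zeta^\iota<\delta$, and so $h(X_\iota,\iota+1)\le\delta\cdot2$. It follows by induction that $h(X,\iota)\le\delta\zeta^\iota$, the successor step being
\[
h(X,\iota+1)\le\delta\zeta^\iota\omega(\eta+1)\oplus\delta\cdot2\le\delta\zeta^{\iota+1}.
\]
Being bounded, $X$ lies in one $\kappa\iota$-slice with $\iota<\kappa'$. So $\hgt X<\delta^2$, a contradiction.
\end{proof}

Apply Claim 2 with $X_\iota$ the set of points which do not start $a_4>a_6\ge a_5$ in $X$ within any class below $\iota$. Claim 1 excludes the second alternative, and shows that the first gives a point starting $W$. Apply Claim 2 again, with $X_\iota$ the set of points at which $X$ uses a label of class $\iota$. Now the first alternative is impossible, and the second gives a point starting $W'$.
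\end{proof}

\begin{lemma}\label{gap}
If $R^{cl}(\Omega_\nu,3)>\Omega_\nu$, then $R^{cl}(\Omega_\nu,3)=\omega^{\omega^{\omega^\nu\cdot2}}$.
\end{lemma}

\begin{proof}
Write $\Omega_\nu=\omega^\gamma$, and note that $\gamma$ is closed under multiplication. By Fact \ref{EM}, it suffices to find a counterexample on $\sigma=\omega^{\gamma\mu}$ for each $\mu<\gamma$. Take layers with $\lambda=\gamma$. Each layer of $\sigma$ is a countable topological sum of ordinals below $\omega^\gamma$. So there is an injection $g:\sigma\to\omega^\gamma$ which is a topological embedding on every layer. Pull back along $g$ a triangle-free graph with no independent set of height $\gamma$. If $X\subseteq\sigma$ is independent, then $\xi=\hgt g[X]<\gamma$ bounds the height of $X$ in every layer. By induction $X^{(\xi\tau)}\subseteq\sigma^{(\gamma\tau)}$ for all $\tau$, and so $\hgt X\le\xi\mu<\gamma$.
\end{proof}

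\begin{theorem}\label{main}
Let $\alpha$ be an infinite countable ordinal which is not $\Omega_\nu$ for an exceptional $\nu$. Then $\alpha\to_{top}(\alpha,3)^2$ if and only if $\alpha$ is $\omega$, $\omega^\omega$, or $\Omega_\nu$ with $\nu$ an infinite power of $\omega$. Moreover, for every countable $\nu\ge1$ which is not exceptional,
\[
R^{cl}(\Omega_\nu,3)=
\begin{cases}
\Omega_\nu&\text{if $\nu$ is an infinite power of $\omega$,}\\
\omega^{\omega^{\omega^\nu\cdot2}}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
The positive cases are Ramsey's theorem and Propositions \ref{upper} and \ref{small}. A countable topological partition ordinal above $\omega$ has the form $\omega^{\omega^\beta}$ \cite[Section 11]{CH}, so by Remark \ref{sum} and Lemma \ref{first} it is some $\Omega_\nu$. Here $\Omega_0=\omega^\omega$. If $\nu\ge1$ is neither an infinite power of $\omega$ nor exceptional, then Lemma \ref{second} or Lemma \ref{third} applies, and Lemma \ref{gap} gives the value.
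\end{proof}

\end{document}
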